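\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\tP}{\tilde{P}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tg}{\tilde{\gamma}}

\title{A short enumeration of tight pairs of pants,
  or how to alter pants along one seam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the formula of Bouttier, Guitter and
  Miermont for essentially bipartite planar maps with three tight
  boundaries. We cut such a map along one canonical arc joining two
  boundaries and sew it back with a shift. This redistributes the two
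  boundary lengths and preserves tightness, so the generating function
  depends only on the total boundary length. Its value is then found
  by marking a vertex or an edge in an annulus. The only enumerative
  input is the classical count of bipartite maps with a marked vertex
  and a marked edge.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Context and motivations.}

Planar maps with three boundaries, or pairs of pants, were counted in
the case of even inner face degrees by Eynard~\cite{Eyn16} and by
Collet and Fusy~\cite{CF12}. Bouttier, Guitter and
Miermont~\cite{BGM22} discovered that the answer simplifies when the
boundaries are required to be tight: it then depends on the three
boundary lengths only through their sum.

We know of two proofs of their formula. The original one splits a pair
of pants into two triangles and three diangles, which are located by
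means of Busemann functions and equilibrium vertices, and which are
assembled in two different ways according to the boundary lengths. The
second one is contained in~\cite[Section~6]{BGM22} and developed
in~\cite{BGM26}. It inverts a triangular system obtained from three
results: the Eynard--Collet--Fusy formula, the decomposition of a map
into a tight map and ``trumpets'' along outermost minimal cycles, and
the enumeration of trumpets~\cite{BG14}.

The proof given here needs none of these results. It explains the
dependence on the sum directly, using one cut and one building block.
The mechanism is that of Bettinelli's slit-slide-sew
bijections~\cite{Bet14,Bet20}, which transfer degree between two faces
by sliding along a geodesic; see also~\cite{BGM24} for maps with all
faces tight, and~\cite{BK26} for slides along noncontractible loops.
Its hyperbolic counterpart is the shear along a spiralling
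geodesic~\cite[Section~3.4]{Thu97}. Our task is to find a cut along
which sliding preserves tightness, and which can be recognized after
the slide. For this we borrow from the theory of
slices~\cite{BG12,BG14} the idea of gluing a strictly geodesic side to
a geodesic one, and from~\cite{BGM22} that of following a geodesic
which winds around a boundary at each end. The geodesics
of~\cite{BGM22} have their two boundaries on opposite sides. Ours has
both on its left, so that a slide lengthens one and shortens the
other.

\paragraph{Overview.}

We keep the conventions of~\cite{BGM22}. Maps are finite, connected
and planar, and are taken up to orientation-preserving homeomorphism.
A \emph{boundary} is a marked face, whose \emph{length} is its degree,
or a marked vertex, whose length is zero. Boundaries are labeled,
distinct, and unrooted unless stated otherwise. The unmarked faces are
the \emph{inner faces}, and the map is \emph{essentially bipartite}
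when their degrees are all even. Each boundary is regarded as a hole
in the sphere, so a path through a boundary-vertex comes with a way of
going around the hole, at no cost in length. A boundary is
\emph{tight} when no shorter closed path is freely homotopic to it.

\begin{thm}[{\cite[Theorem~1.1]{BGM22}}]
  \label{thm:T}
  Let $a,b,c\in\frac12\mathbb{Z}_{\geq0}$ have an integer sum. Let
  $T_{a,b,c}$ count essentially bipartite planar maps with three tight
  boundaries of lengths $2a,2b,2c$, where each vertex other than a
  boundary has weight $t$ and each inner face of degree $2k$ has
  weight $g_{2k}$. Then
  \begin{equation}
    \label{eq:T}
    T_{a,b,c}=R^{a+b+c}\,\frac{d\ln R}{dt}-t^{-1}\mathbf{1}_{a=b=c=0},
  \end{equation}
  where the formal power series $R$ is defined by
  \begin{equation}
    \label{eq:R}
    R=t+\phi(R),\qquad \phi(z)=\sum_{k\geq1}\binom{2k-1}{k}g_{2k}z^k.
  \end{equation}
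\end{thm}

We prove all cases of this theorem, including odd and zero lengths.
Apart from elementary topology of surfaces, we rely on a single
classical result.

\begin{prop}[{\cite[Section~2.4]{BDG04}}]
  \label{prop:R}
  The series $R-t$ counts bipartite planar maps with a marked vertex
  and a marked unoriented edge, with a weight $t$ per unmarked vertex
  and $g_{2k}$ per face of degree~$2k$.
\end{prop}

\noindent
(The reference takes $t=1$; the powers of $t$ are restored by Euler's
formula.)

\paragraph{Outline.}

Section~\ref{sec:block} defines the building block.
Section~\ref{sec:sew} explains how to sew it into a pair of pants,
states that this is a bijection (Theorem~\ref{thm:bij}), and deduces
Theorem~\ref{thm:T}. The bijection is established in the next two
sections: we check tightness in Section~\ref{sec:tight}, and the
existence and uniqueness of the cut in Section~\ref{sec:cut}.
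Section~\ref{sec:conc} contains final remarks.

\section{The building block}
\label{sec:block}

\subsection{Preliminaries: curves and their lengths}

We represent a map by its dual graph, in the manner of the
cross-metric surfaces of~\cite{CE10}. Paths which touch each other in
the map can then be treated as curves in general position.

Draw the dual graph on the sphere, and remove a small open disk around
each boundary-vertex and around the dual vertex of each boundary-face.
This gives a compact surface $\Sigma$ carrying a graph $G$. A boundary
of length $\ell$ becomes a circle of $\partial\Sigma$ containing
$\ell$ ends of edges, which we call \emph{pins}. The other vertices of
$G$, called \emph{nodes}, correspond to the inner faces and have the
same degrees. The components of $\Sigma\setminus G$, called
\emph{regions}, correspond to the vertices of the map. They are disks,
except that a boundary-vertex gives an annulus around a circle without
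pins.

Conversely, a nonempty graph drawn in this way on $\Sigma$ represents
a map provided that no two circles without pins lie in the same
region, and that the graph is \emph{connected}. By this we always mean
that its union with the circles carrying pins is connected. We use the
same letter for a map and for its surface.

\emph{Curves} avoid the nodes, are transverse to the edges, and have
their endpoints outside $G$. They may run along $\partial\Sigma$, in
which case they cross an edge at each pin. The \emph{length}
$|\sigma|$ of a curve $\sigma$ is its number of crossings with $G$,
which is the length of the corresponding path in the map. Two curves
are \emph{parallel} if they cross the same edges, in the same order
and direction. A curve is \emph{taut} if it is shortest in its
homotopy class with fixed endpoints, or equivalently if its lifts to
the universal cover are shortest curves between their endpoints. Any
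portion of a taut curve is taut.

The following lemma is known, see the wrapping lemma of~\cite{BG14}
and~\cite[Proposition~2.5]{CE10}. We denote by $X^N$ the curve going
$N$ times around a boundary circle $X$ from a given point.

\begin{lem}
  \label{lem:wrap}
  A boundary $X$ is tight if and only if $X^N$ is taut for all
  $N\geq1$.
\end{lem}

\begin{proof}
  Suppose that $X$ is tight. A curve homotopic to $X^N$ lifts to a
  closed curve winding $N$ times around the annular cover of $\Sigma$
  associated with $X$. Put it in general position and split it at its
  self-intersections into simple closed curves. Each of these winds
  $0$ or $\pm1$ times, so at least $N$ of them project to curves
  freely homotopic to $X^{\pm1}$. The total length is thus at least
  $N|X|$.

  Conversely, if $\sigma$ is freely homotopic to $X$, there is a curve
  $\eta$ such that $\eta\sigma^N\eta^{-1}$ is homotopic to $X^N$ for
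  all $N$. Tautness gives $N|X|\leq N|\sigma|+2|\eta|$, and we let
  $N\to\infty$.
\end{proof}

\subsection{Pierced bigons}

A \emph{pierced bigon} is a map $Q$ with two boundaries, a circle $C$
and an \emph{outer circle}, together with two distinct points $y,x$ of
the outer circle which are not pins. These points split the outer
circle into a \emph{red side} $\rho$ and a \emph{blue side} $\beta$.
Both are oriented from $y$ to $x$, and $Q$ lies on the left of $\rho$
and on the right of $\beta$; see Figure~\ref{fig:sew}. We require the
\emph{excess} $m=|\beta|-|\rho|$ to be positive.

A \emph{corner edge} at $x$ is an edge which joins the last pin of
$\rho$ to the last pin of $\beta$ and cuts off a disk containing $x$.
By connectedness, this disk contains no other part of $G$. Corner
edges at $y$ are defined likewise, using the first pins. We say that
$Q$ is \emph{good} if:
\begin{itemize}\setlength{\itemsep}{0pt}
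\item[(i)] the side $\beta$ is taut;
\item[(ii)] every curve from $y$ to $x$ of length at most $|\rho|$ is
  parallel to $\rho$;
\item[(iii)] the boundary $C$ is tight;
\item[(iv)] there is no corner edge.
\end{itemize}
Condition (ii) says that $\rho$ is the unique geodesic of the map
between its endpoints. In particular $\rho$ is taut. Adding a corner
edge amounts to attaching a pendant edge to the map and moving $x$ or
$y$ to its tip. Hence adding or removing one affects neither the
excess nor the validity of (i) and (ii).

The pins divide the outer circle into \emph{intervals}. The next lemma
says that the red side touches no other part of this circle.

\begin{lem}
  \label{lem:red}
  In a good pierced bigon, each region meeting $\rho$ is a disk and
  contains only one interval.
\end{lem}

\begin{proof}
  If such a region were an annulus around $C$, we could insert into
  $\rho$ a loop of length zero around $C$ and obtain a curve homotopic
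  to $\beta$. Since $m>0$, this contradicts (i).

  Now let $\lambda$ be a simple arc inside the region, from $u\in\rho$
  to another point $v$ of the outer circle. If $v\in\rho$, then by
  (ii) there is no pin of $\rho$ between $u$ and $v$. Otherwise
  $v\in\beta$, and $\lambda$ cuts off from $Q$ a disk containing one
  of the two marked points, say $x$. The curves $\rho[u,x]$ and
  $\lambda\,\beta[v,x]$ are homotopic. As $\rho$ and $\beta$ are taut
  and $|\lambda|=0$, they have equal lengths, so they are parallel by
  (ii). If this common length were positive, the last pins of $\rho$
  and $\beta$ would belong to the same edge. That edge would lie in
  the disk, and would be a corner edge. So the length is zero, and
  $u$ and $v$ lie in the same interval.
\end{proof}

\section{Sewing the building block}
\label{sec:sew}

\subsection{Description of the sewing procedure}
\label{sec:sewdesc}

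\begin{figure}
  \centering
  \begin{tikzpicture}[scale=.9,>=stealth]
    \fill[black!7] (0,-2) arc (270:90:2) -- cycle;
    \filldraw[fill=white] (-.85,0) circle (.38);
    \node at (-.85,0) {$C$};
    \draw[red,thick] (0,-2)--(0,2);
    \draw[red,thick,->] (0,-.1)--(0,.1);
    \node[red] at (.3,0) {$\rho$};
    \draw[blue,thick] (0,-2) arc (270:90:2);
    \draw[blue,thick,->] (-2,-.05)--(-2,.1);
    \draw (225:1.86)--(225:2.14) (135:1.86)--(135:2.14);
    \node[blue] at (247:2.4) {$\beta_B$};
    \node[blue] at (180:2.4) {$\beta_0$};
    \node[blue] at (113:2.4) {$\beta_A$};
    \fill (0,-2) circle (1.6pt) (0,2) circle (1.6pt);
    \node at (.3,-2) {$y$};
    \node at (.3,2) {$x$};
    \draw[->] (1.2,.15)--node[above]{sew}(2.8,.15);
    \draw[<-] (1.2,-.15)--node[below]{cut}(2.8,-.15);
    \begin{scope}[xshift=5.2cm]
      \filldraw[fill=black!7] (0,0) ellipse (1.7 and 2.3);
      \node at (2,0) {$C$};
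      \filldraw[draw=blue,thick,fill=white] (0,1.25) circle (.5);
      \filldraw[draw=blue,thick,fill=white] (0,-1.25) circle (.5);
      \draw[blue,thick,->] (.5,1.2)--(.5,1.35);
      \draw[blue,thick,->] (.5,-1.3)--(.5,-1.15);
      \node at (0,1.25) {$A$};
      \node at (0,-1.25) {$B$};
      \draw[red,thick] (-.025,-.75)--(-.025,.75);
      \draw[blue,thick] (.025,-.75)--(.025,.75);
      \fill (0,-.75) circle (1.6pt) (0,.75) circle (1.6pt);
      \node at (.3,0) {$\gamma$};
      \node at (-.3,.55) {$x$};
      \node at (-.3,-.55) {$y$};
    \end{scope}
  \end{tikzpicture}
  \caption{A pierced bigon, and the pair of pants obtained by gluing
    $\rho$ to $\beta_0$ (the graph is not drawn). Moving $\beta_0$
    along the blue side transfers length between $A$ and $B$.}
  \label{fig:sew}
\end{figure}

Let $Q$ be a pierced bigon of excess $m$, and write $m=2a+2b$ with
$2a,2b$ nonnegative integers. Divide $\beta$ into three consecutive
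arcs $\beta_B,\beta_0,\beta_A$, none reduced to a point, carrying
respectively $2b$, $|\rho|$ and $2a$ pins. To \emph{sew} $Q$ is to
glue $\rho$ to $\beta_0$, respecting their orientations and joining
the edges pin to pin. The result is a pair of pants $P$ carrying a
graph with the same nodes as $Q$. The arcs $\beta_A$ and $\beta_B$
close up into circles $A$ and $B$ of lengths $2a$ and $2b$. We always
orient these two circles with the hole on the left.

The glued sides form a \emph{seam}, that is a simple curve $\gamma$
from $B$ to $A$ meeting $\partial P$ only at its endpoints.
Conversely, take a map with three boundaries $A,B,C$ such that
$|A|+|B|>0$, and cut it along any seam $\gamma$. Every piece of the
graph remains connected to the new outer circle, so we get a pierced
bigon. Its red side is the left bank of $\gamma$, its blue side is
$B\gamma A$ along the right bank, and sewing restores the map.

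Corner edges have a simple meaning in $P$. If $a>0$, adding a corner
edge at $x$ leaves $P$ unchanged and prolongs the seam: just before
landing, it now follows $A$ past one more pin. If $a=0$, a corner edge
at $x$ would be sewn into an isolated closed loop, so none arises when
cutting a map. The same holds at $y$, where the seam is prolonged
backwards along $B$.

\begin{thm}
  \label{thm:bij}
  Let $2a,2b,2c$ be nonnegative integers with $a+b>0$. Sewing is a
  bijection from good pierced bigons of excess $2a+2b$ with $|C|=2c$
  onto planar maps with three tight boundaries of lengths $2a,2b,2c$.
  It preserves the degrees of the inner faces.
\end{thm}

The point is that the first set depends on $a$ and $b$ only through
$a+b$. Theorem~\ref{thm:bij} is the conjunction of
Propositions~\ref{prop:tight}, \ref{prop:exist} and~\ref{prop:unique}
below. We first use it to count.

\subsection{Consequences for the enumeration}

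\begin{proof}[Proof of Theorem~\ref{thm:T}]
  Let $n=a+b+c$, and assume first that $n\geq1$. By Euler's formula, a
  map counted by $T_{a,b,c}$ with inner face degrees
  $2k_1,2k_2,\ldots$ has $n-1+\sum_i(k_i-1)$ vertices other than
  boundaries. Thus Theorem~\ref{thm:bij}, applied to two pairs of
  boundaries in turn, gives
  \begin{equation}
    T_{a,b,c}=T_{a+b,0,c}=T_{n,0,0}=:\tau_n .
  \end{equation}
  Write $R'=dR/dt$ and $D=\sum_k k\,g_{2k}\,\partial/\partial g_{2k}$.
  Differentiating~\eqref{eq:R} yields $(1-\phi'(R))R'=1$ and
  $(1-\phi'(R))DR=R\,\phi'(R)$, whence
  \begin{equation}
    \label{eq:DR}
    DR+R=RR'.
  \end{equation}

  In an essentially bipartite pair of pants, a boundary of length $2$
  is automatically tight. Indeed, the nodes have even degrees, so a
  curve homotopic to it has even length. This length is not zero,
  because a closed curve inside a region is contractible or winds
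  around a single boundary-vertex. Such a boundary may therefore be
  collapsed into an arbitrary marked edge, unless the map consists of
  a single edge. Marking a second vertex in Proposition~\ref{prop:R},
  and adding this exceptional map, we get
  \begin{equation}
    \label{eq:init}
    \tau_1=T_{1,0,0}=\frac{d}{dt}(R-t)+1=R'.
  \end{equation}

  Let $U_n$ count, with the same weights, essentially bipartite maps
  with two tight boundaries $A,B$ of length $n$ and a marked corner on
  $A$. Create a third boundary by marking a vertex, or by opening an
  edge into a face of degree $2$. On the surface, this removes a small
  disk centered in a region or on an edge. The boundaries $A$ and $B$
  are both tight afterwards if and only if they were before. Indeed,
  curves homotopic in the pair of pants are homotopic in the annulus.
  Conversely, a noncontractible closed curve of length less than $n$
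  in the annulus contains a simple one. The latter may be taken to
  avoid the small disk, and is then homotopic to $A$ or to $B$ in the
  pair of pants, up to orientation.

  The annulus has $n+\sum_i k_i$ edges. Moreover, a planar map with
  three labeled boundaries has no symmetry, so its boundary $A$ has
  $n$ distinguishable corners. We conclude that
  \begin{equation}
    \label{eq:rec}
    \frac{dU_n}{dt}=n\,T_{\frac n2,\frac n2,0}=n\,\tau_n,
    \qquad
    (D+n)U_n=n\,T_{\frac n2,\frac n2,1}=n\,\tau_{n+1}.
  \end{equation}
  Suppose that $\tau_n=R^{n-1}R'$. Since $U_n$ and $R$ vanish at
  $t=0$, the first relation gives $U_n=R^n$. The second one
  and~\eqref{eq:DR} then give $\tau_{n+1}=R^{n-1}(DR+R)=R^nR'$.
  Starting from~\eqref{eq:init}, this proves~\eqref{eq:T} for all
  $n\geq1$.

  Finally, $DT_{0,0,0}$ counts bipartite maps with three marked
  vertices and a marked edge, so it equals $R''$ by
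  Proposition~\ref{prop:R}. By~\eqref{eq:DR} we also have
  $D\frac{d}{dt}\ln(R/t)=\frac{d}{dt}(R'-1)=R''$. The kernel of $D$
  consists of the series in $t$ alone, and both $T_{0,0,0}$ and
  $\ln(R/t)$ vanish when all the $g_{2k}$ do. Hence
  $T_{0,0,0}=\frac{d}{dt}\ln(R/t)$, which is~\eqref{eq:T} for $n=0$.
\end{proof}

The identity $U_n=R^n$, obtained along the way, is known
from~\cite[Section~9.3]{BG14}. General recursions for adding a tight
boundary are given in~\cite{BGM26}.

\section{Tightness of the sewn map}
\label{sec:tight}

Let $P$ be obtained by sewing a pierced bigon $Q$, with seam $\gamma$.
Each lift of $\gamma$ separates the universal cover $\tP$ of $P$.
These lifts cut $\tP$ into copies of the universal cover of $Q$,
arranged as the vertices of a tree. The next lemma is an instance of
the usual removal of excursions, as in the proof
of~\cite[Lemma~4.1]{BGM22}.

\begin{lem}
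  \label{lem:push}
  If $\rho$ and $\beta$ are taut in $Q$, then every taut curve of $Q$
  is taut in $P$.
\end{lem}

\begin{proof}
  It suffices to show that a curve of $\tP$ with both endpoints in one
  copy can be moved into that copy without becoming longer. Take it
  transverse to the lifts of $\gamma$. It describes a closed walk in
  the tree of copies. If this walk is nontrivial, some portion of the
  curve enters a copy and next leaves it through the same lift of
  $\gamma$. This lift is part of a red or blue side of that copy, so
  the portion is at least as long as the segment of the lift with the
  same endpoints. Replace it by this segment, pushed slightly out of
  the copy. This shortens the walk by two steps, and we iterate.
\end{proof}

\begin{prop}
  \label{prop:tight}
  If $Q$ is good, then $P$ is a map with three tight boundaries, in
  which $B^N\gamma A^N$ is taut for all $N\geq0$.
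\end{prop}

\begin{proof}
  We begin with connectedness. By Lemma~\ref{lem:red}, the two pins
  bounding an interval that meets $\rho$ are joined within $G\cup C$,
  along the frontier of its region. Hence, in $Q$, the pins of $\rho$
  and the first and last pins of $\beta$ lie in one component of
  $G\cup C$. Sewing connects every pin of $\beta$ to this component:
  it is glued to a pin of $\rho$, or lies on $B$ with the first pin,
  or lies on $A$ with the last one. Since $Q$ is connected, so is $P$.

  Add to $Q$ a number $2aN$ of corner edges at $x$ and $2bN$ at $y$.
  The two sides remain taut and $P$ is unchanged, while the seam
  becomes a curve homotopic and parallel to $B^N\gamma A^N$. (Turns
  around a circle without pins have length zero and do not affect
  tautness.) By Lemma~\ref{lem:push}, $B^N\gamma A^N$ is taut, and so
  are its portions $A^N$ and $B^N$. The curve $C^N$ is taut in $Q$ by
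  (iii) and Lemma~\ref{lem:wrap}, hence also in $P$. By
  Lemma~\ref{lem:wrap} again, $A$, $B$ and $C$ are tight.

  Lastly, two circles without pins cannot lie in the same region. A
  curve of length zero surrounding both would be homotopic to the
  third circle, which is tight and has positive length.
\end{proof}

\section{Cutting a map with three tight boundaries}
\label{sec:cut}

Let now $P$ be a map with tight boundaries $A,B,C$ of lengths
$2a,2b,2c$, where $m=2a+2b>0$. We call a seam \emph{good} if cutting
along it produces a good pierced bigon.

Any two seams are related by an isotopy of the surface $P$ which
ignores $G$ and may rotate the boundary circles;
see~\cite[Section~2.2]{FM12}. Fix a seam $\gamma_0$ and a lift $\tg_0$
of it. This lift joins two boundary lines $\tB$ and $\tA$ of $\tP$,
which we orient like $B$ and $A$. Every seam $\gamma$ then has a lift
from $\tB$ to $\tA$, denoted $\tg$. It is unique, since no nontrivial
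deck transformation preserves both lines.

\subsection{Existence of a good seam}

\begin{prop}
  \label{prop:exist}
  The map $P$ has a good seam.
\end{prop}

\begin{proof}
  Let $d_N$ be the minimal length of a seam homotopic to
  $B^N\gamma_0A^N$ with fixed endpoints. Such seams exist, as we may
  twist $\gamma_0$ near its ends. Take a simple arc from $C$ to $C$
  separating $A$ from $B$. One of its lifts separates $\tA$ from
  $\tB$, and all points of this lift are within some distance $K$ of
  both endpoints of $\tg_0$. Every curve from $\tB$ to $\tA$ meets
  this lift. As $A^N$ and $B^N$ are taut by Lemma~\ref{lem:wrap}, the
  triangle inequality gives
  \[
    d_N\geq(2bN-K)+(2aN-K)=mN-2K .
  \]
  The integers $d_{N+1}-d_N$ are therefore not all less than $m$. We
  fix $N$ such that
  \begin{equation}
    \label{eq:N}
    d_{N+1}\geq d_N+m .
  \end{equation}

  Among the seams realizing $d_N$, choose $\gamma$ so that the set of
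  nodes on the left of $\tg$ is minimal for inclusion. This is
  possible because, up to isotopies preserving $G$, which do not
  change this set, there are finitely many seams of a given length.
  Indeed, such a seam consists of a bounded number of disjoint arcs in
  regions, each region being a disk with at most one hole. Let $Q$ be
  obtained by cutting along $\gamma$. It inherits (iii) from $P$.

  \emph{Condition (i).} Let $\sigma$ be a curve of $Q$ homotopic to
  $\beta$, in general position and meeting $\partial Q$ only at its
  endpoints. We first make it simple. Fill the hole $C$ to get a disk,
  and let $W$ be the component of the complement of $\sigma$ adjacent
  to $\beta$. It is simply connected because $\sigma$ is connected.
  The winding number of $\beta\sigma^{-1}$ is $\pm1$ on $W$, vanishes
  on the hole and near $\rho$, and jumps by one across $\sigma$. So
  $W$ avoids the hole and $\rho$, and lies on at most one side of each
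  piece of $\sigma$. Following the frontier of $W$ from the inside, we
  obtain a simple curve homotopic to $\beta$ and no longer than
  $\sigma$. In $P$ this is a seam homotopic to $B\gamma A$. Hence
  $|\sigma|\geq d_{N+1}\geq d_N+m=|\beta|$ by~\eqref{eq:N}.

  \emph{Condition (ii).} Let $\sigma$ go from $y$ to $x$ in $Q$, again
  in general position, with $|\sigma|\leq|\rho|=d_N$. Erasing its
  loops gives a simple arc $\sigma'$ of the annulus $Q$, which is
  homotopic to $\rho$ or to $\beta$. The second case is excluded by
  (i). So $\sigma'$ is a seam realizing $d_N$, and the erased loops
  had length zero. By the choice of $\gamma$, the disk between $\rho$
  and $\sigma'$ contains no node. An edge entering this disk from
  $\rho$ cannot exit through $\rho$, since $\gamma$ could then be
  shortened by running alongside that edge. The $d_N$ edges issued
  from $\rho$ thus all cross $\sigma'$, in the same order, and account
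  for all its crossings. Hence $\sigma$ is parallel to $\rho$.

  \emph{Condition (iv).} Remove corner edges as long as there are any.
  By Section~\ref{sec:sewdesc}, each removal retracts an end of the
  seam past one pin, and conditions (i)--(iii) are preserved.
\end{proof}

\subsection{Uniqueness of the good seam}

We first show that no other shortest route exists on the left of a
good seam.

\begin{lem}
  \label{lem:left}
  Let $\gamma$ be a good seam, and let $\sigma$ be a shortest curve of
  $\tP$ between the endpoints of $\tg$ which stays weakly on the left
  of $\tg$. Then $\sigma$ is parallel to $\tg$, and it passes no pin
  while running along $\tA$ or $\tB$.
\end{lem}

\begin{proof}
  Let $Q$ be the bigon cut along $\gamma$, and let $\tQ$ be the copy
  of its universal cover lying immediately on the left of $\tg$, so
  that $\tg$ is a red side of $\tQ$. Each excursion of $\sigma$ out of
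  $\tQ$ begins and ends on a single lift of $\gamma$, different from
  $\tg$. Replace it by the corresponding segment of that lift, which
  has the same length because $\gamma$ is taut. We get a curve
  $\sigma'$ in $\tQ$ of length $|\rho|$, whose projection to $Q$ is
  parallel to $\rho$ by (ii).

  By Lemma~\ref{lem:red}, the regions meeting $\rho$ are disks, so
  $\sigma'$ is parallel to $\tg$ and visits only regions of $\tQ$
  meeting $\tg$. By the same lemma, each of these contains only one
  interval of the lifted outer circle. Therefore, when $\sigma'$ runs
  along that lifted circle, the only pins it can pass are those of
  $\tg$. In particular the segments substituted above have length
  zero, and so have the excursions. Both claims follow.
\end{proof}

\begin{prop}
  \label{prop:unique}
  Any two good seams of $P$ produce the same pierced bigon.
\end{prop}

\begin{proof}
  Let $\gamma,\gamma'$ be good seams in general position, with $\tg$
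  going from $y$ to $x$ and $\tg'$ from $y'$ to $x'$. Let $y_0$ be the
  earlier of $y,y'$ on $\tB$, and $x_0$ the later of $x,x'$ on $\tA$.
  Prolong $\tg$ and $\tg'$ along these two lines into curves $\Gamma$
  and $\Gamma'$ from $y_0$ to $x_0$. Both are shortest curves, by
  Proposition~\ref{prop:tight}.

  Let $\sigma$ be their left envelope. It follows $\tB$ from $y_0$ to
  the later of $y,y'$. It then follows the frontier of the noncompact
  component of $\tP\setminus(\tg\cup\tg')$ lying on the left of both
  lifts, up to the earlier of $x,x'$. Finally it follows $\tA$ to
  $x_0$. Thus $\sigma$ is made of portions of $\Gamma$ and $\Gamma'$,
  all traversed forwards. The distance from $y_0$ increases by one at
  each of its crossings, so $\sigma$ is a shortest curve. Apply
  Lemma~\ref{lem:left} to $\gamma$ and $\sigma[y,x]$, and then to
  $\gamma'$ and $\sigma[y',x']$. We find that there is no pin between
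  $y$ and $y'$ or between $x$ and $x'$, and that $\tg$ and $\tg'$ are
  both parallel to $\sigma$.

  It remains to see that parallel lifts give the same cut. Slide the
  endpoints, without meeting any pin, so that $y=y'$ and $x=x'$. For
  each deck transformation $h$, the curves $h\tg$ and $h\tg'$ cross
  the same edges, once each and in the same direction. The order in
  which several lifts cross a given edge is determined by which lies
  on the left of which, and this is the same for the isotopic seams
  $\gamma$ and $\gamma'$. Sliding along the edges, we may thus make
  their successive crossings with $G$ coincide. In each region, the
  two seams are then homotopic systems of disjoint simple arcs with
  the same endpoints, and such systems are isotopic. So an isotopy
  preserving $G$ carries $\gamma$ to $\gamma'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:bij}, and hence that of
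Theorem~\ref{thm:T}.

\section{Conclusion}
\label{sec:conc}

We have derived the formula for tight pairs of pants from two facts:
length can be moved freely between two tight boundaries, and a
boundary of length $0$ or $2$ is a marked vertex or edge. The parity
of the face degrees is used only in the counting step.
Theorem~\ref{thm:bij} therefore shows, for arbitrary inner face
degrees, that the number of tight pairs of pants depends on the
boundary lengths only through their sum. An explicit formula in that
setting is given in~\cite[Appendix~A]{BGM26}.

The transfer of length is bijective, whereas the factor $R^{a+b+c}$
comes from the recursion~\eqref{eq:rec}. The argument thus bypasses
the decomposition into triangles and diangles of~\cite{BGM22}, and
does not recover the additional geometric information which that
decomposition carries.

\begin{thebibliography}{BGM26}

\bibitem[BDG04]{BDG04}
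J.~Bouttier, P.~Di~Francesco and E.~Guitter.
Planar maps as labeled mobiles.
\emph{Electron. J. Combin.} 11(1), R69, 2004.

\bibitem[Bet14]{Bet14}
J.~Bettinelli.
Increasing forests and quadrangulations via a bijective approach.
\emph{J. Combin. Theory Ser. A} 122, 107--125, 2014.

\bibitem[Bet20]{Bet20}
J.~Bettinelli.
Slit-slide-sew bijections for bipartite and quasibipartite plane maps.
\emph{Electron. J. Combin.} 27(3), P3.4, 2020.

\bibitem[BG12]{BG12}
J.~Bouttier and E.~Guitter.
Planar maps and continued fractions.
\emph{Comm. Math. Phys.} 309, 623--662, 2012.

\bibitem[BG14]{BG14}
J.~Bouttier and E.~Guitter.
On irreducible maps and slices.
\emph{Combin. Probab. Comput.} 23, 914--972, 2014.

\bibitem[BGM22]{BGM22}
J.~Bouttier, E.~Guitter and G.~Miermont.
Bijective enumeration of planar bipartite maps with three tight
boundaries, or how to slice pairs of pants.
\emph{Ann. H. Lebesgue} 5, 1035--1110, 2022. arXiv:2104.10084.

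\bibitem[BGM24]{BGM24}
J.~Bouttier, E.~Guitter and G.~Miermont.
On quasi-polynomials counting planar tight maps.
\emph{Comb. Theory} 4(1), 2024. arXiv:2203.14796.

\bibitem[BGM26]{BGM26}
J.~Bouttier, E.~Guitter and G.~Miermont.
Enumeration of maps with tight boundaries and the Zhukovsky
transformation.
\emph{Ann. Inst. Henri Poincar\'e D} 13, 775--843, 2026.
arXiv:2406.13528.

\bibitem[BK26]{BK26}
J.~Bettinelli and D.~Korkotashvili.
Link between bipartite and general unicellular toroidal maps via
slit--slide--sew bijections.
arXiv:2603.02179, 2026.

\bibitem[CE10]{CE10}
\'E.~Colin de Verdi\`ere and J.~Erickson.
Tightening nonsimple paths and cycles on surfaces.
\emph{SIAM J. Comput.} 39, 3784--3813, 2010.

\bibitem[CF12]{CF12}
G.~Collet and \'E.~Fusy.
A simple formula for the series of bipartite and quasi-bipartite maps
with boundaries.
\emph{DMTCS Proc.} AR (FPSAC 2012), 607--618, 2012.

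\bibitem[Eyn16]{Eyn16}
B.~Eynard.
\emph{Counting Surfaces}.
Birkh\"auser, 2016.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit.
\emph{A Primer on Mapping Class Groups}.
Princeton University Press, 2012.

\bibitem[Thu97]{Thu97}
W.~P.~Thurston.
\emph{Three-Dimensional Geometry and Topology}, Vol.~1.
Princeton University Press, 1997.

\end{thebibliography}

\end{document}
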